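\documentclass[12pt]{report}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{POSITIVE $p$-HARMONIC FUNCTIONS IN DENJOY DOMAINS: SYMMETRY, GROWTH AND UNIQUENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
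We study the positive solutions of
\[
\begin{cases}
-\Delta_pu=0 & \mbox{in } \R^N\setminus E\\
u=0 & \mbox{on } E
\end{cases}
\]
where $N\geq2$ and $E$ is an arbitrary closed proper subset of $\{x_N=0\}$ of positive $p$-capacity. For $p\geq2$ we prove that the solution is unique up to a factor if and only if an explicit capacitary integral diverges. This is also equivalent to all solutions being even in $x_N$, and to all solutions growing sublinearly. For every $1<p<\infty$ the same integral decides whether there are solutions of linear growth, and when it converges the slopes at infinity in the two half-spaces can be prescribed freely.

For $p=2$ this dichotomy is a classical theorem of Benedicks. Its proof rests on the superposition and strong comparison principles. When $p\neq2$ the first fails, and the second is an open problem for $N\geq3$. We replace them by showing that positive monotone $p$-harmonic functions in a half-space have no critical points, and that the weight $|\nabla u|^{p-2}$ of such a function satisfies a Hardy inequality.
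\end{abstract}

\chapter{Introduction}

The subject of this work is the set $\PP(E)$ of nonnegative solutions of
\begin{equation}\label{problem}
\begin{cases}
-\Delta_pu=0 & \mbox{in } \Omega:=\R^N\setminus E\\
u=0 & \mbox{on } E
\end{cases}
\end{equation}
where $1<p<\infty$, $N\geq2$, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, and $E$ is a closed proper subset of the hyperplane $H=\{x_N=0\}$ of positive $p$-capacity. Such an $\Omega$ is called a \textit{Denjoy domain}. We assume no regularity of $E$, so the boundary condition holds quasi-everywhere, and we impose nothing at infinity. We ask when the positive solution of \eqref{problem} is unique up to a factor. This is the Martin boundary problem for $\Omega$ with pole at infinity.

For $p=2$ the answer is classical. In \cite{An} and \cite{Be} it is shown that the cone $\PP(E)$ has dimension one or two. In \cite{Be} Benedicks also shows that the dimension is one exactly when all solutions are even in $x_N$, and exactly when they are all $o(|x|)$. He characterizes this case by the divergence of an integral of harmonic measures. A Wiener-type form of the criterion, at a finite boundary point, is given in \cite{CG}.

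For $p\neq2$ the Martin boundary problem was solved in \cite{LN10} for convex and $C^1$ domains, and at sufficiently flat points of Lipschitz domains. In \cite{LN18} the same authors treat complements of low-dimensional Reifenberg flat sets, and in \cite{Lu} growth estimates are obtained for complements of sets close to a plane. In all these works the boundary is regular or close to a plane. A boundary Harnack principle in uniform domains has recently been proved in \cite{Ha1} and \cite{Ha2}. A Denjoy domain is in general not uniform. Moreover, a bound for the quotient of two solutions does not by itself give uniqueness, because a difference of solutions is not a solution. It satisfies a linear equation which degenerates at critical points, and the strong comparison principle, known in the plane \cite{Man}, is open for $N\geq3$.

We know of no counterpart of Benedicks' theorem for any $p\neq2$, and here we prove one for all $p\geq2$ and $N\geq2$. Call a dyadic cube of $H$ \textit{sparse} if $E$ has small relative $p$-capacity in it (Definition \ref{def_sparse}). Let $\rho(x')$ be the supremum of the sides of the sparse cubes containing $x'$, and put
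\begin{equation}\label{integral}
\II(E)=\int_{H}\frac{\rho(x')}{(1+|x'|)^N}\,dx'.
\end{equation}
Our main result, Corollary \ref{main}, states that for $p\geq2$
\[
\PP(E)\mbox{ is a ray}\iff\mbox{all solutions are even}\iff\mbox{all solutions are }o(|x|)\iff\II(E)=\infty.
\]
Several parts of it hold for every $1<p<\infty$. If $\II(E)<\infty$, Theorem \ref{convergent} shows that each solution has the form $ax_N^++bx_N^-+o(|x|)$, that all pairs $a,b\geq0$ occur, and that the pair determines the solution when $ab>0$. If $\II(E)=\infty$, Theorem \ref{comparable} shows that all positive solutions are sublinear and comparable to each other. Their proportionality, which is Theorem \ref{uniqueness}, is where we need $p\geq2$. We do not decide it for $p<2$, and we do not decide whether the slopes $(a,0)$ determine the solution.

We regard a solution of \eqref{problem} as a subsolution in $\R^N$ whose measure is concentrated on $H$, and we compare every solution with a symmetric one, $v$. Reflection shows that $v$ can be taken nondecreasing in $|x_N|$, and this property takes the place of boundary regularity. It yields a polynomial lower bound for $|\nabla v|$ off $H$ and the Hardy inequality
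\[
\int|\nabla v|^{p-2}\varphi^2\,dx\leq C\int x_N^2|\nabla v|^{p-2}|\nabla\varphi|^2\,dx.
\]
With these we control the equation for differences at the scales where $H\setminus E$ is substantial. At the scales where $E$ nearly fills $H$ the solutions are nearly linear on each side, and we estimate how their slopes change from one scale to the next.

Chapter \ref{ch_prelim} contains the basic estimates, the definition of sparse cubes, and a comparison lemma near $H$. In Chapter \ref{ch_sym} we construct $v$ and prove the two properties above. In Chapter \ref{ch_slopes} we bound the decay of the slopes from below and from above. The main theorems are proved in Chapter \ref{ch_class}, first when \eqref{integral} converges and then when it diverges.

\chapter{Preliminary definitions and estimates}\label{ch_prelim}

We write $x=(x',x_N)$, $e=(0,\dots,0,1)$ and $\R^N_\pm=\{\pm x_N>0\}$. We put $K_R=(-R,R)^N$, $K_R^\pm=K_R\cap\R^N_\pm$, $K_R'=K_R\cap H$, and
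\[
\ell_{a,b}(x)=ax_N^++bx_N^-,\qquad x_N^\pm=\max(\pm x_N,0).
\]
Throughout, $R_j=2^j$, and $L=2^s\geq16\sqrt N$ is a fixed power of two. Unless we say otherwise, the positive constants $c$ and $C$ depend only on $N$, $p$, and the number $\gamma$ of Definition \ref{def_sparse}.

\section{$p$-harmonic functions}

Let $A(\xi)=|\xi|^{p-2}\xi$, $A_0=I+(p-2)e\otimes e$, $\LL_0=\dv(A_0\nabla\,\cdot)$, and $\Phi(t)=(1+t)^{p-2}t^2$. The function $\Phi$ is convex, and $\Phi(\lambda t)\leq\lambda^{\max(p,2)}\Phi(t)$ for $\lambda\geq1$. We have the elementary inequalities
\begin{equation}\label{mono}
\begin{aligned}
(A(\xi+\zeta)-A(\xi))\cdot\zeta&\geq c(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\\
|A(\xi+\zeta)-A(\xi)|&\leq C(|\xi|+|\zeta|)^{p-2}|\zeta|,
\end{aligned}
\end{equation}
\begin{equation}\label{taylor}
|A(e+\zeta)-e-A_0\zeta|\leq C\Phi(|\zeta|).
\end{equation}
We use freely the comparison principle, the Harnack and Caccioppoli inequalities, and the obstacle problem, as presented in \cite{HKM}. We also need the following known facts.

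\begin{enumerate}[label=(P\arabic*)]
\item A $p$-harmonic function in $B_{2r}$ satisfies
\[
r\sup_{B_r}|\nabla u|+r^{1+\alpha_0}[\nabla u]_{C^{\alpha_0}(B_r)}\leq C\sup_{B_{2r}}|u|
\]
for some $\alpha_0\in(0,1)$, and it is smooth where $\nabla u\neq0$ (see \cite{Le}). In particular $|\nabla\log u|\leq C/x_N$ if $u$ is positive and $p$-harmonic in $\R^N_+$.
\item Where $\nabla v\neq0$, the difference of two $p$-harmonic functions $u$ and $v$ solves a linear equation in divergence form, whose matrix has eigenvalues comparable to $(|\nabla u|+|\nabla v|)^{p-2}$. Hence the strong comparison principle holds in a domain where $v$ has no critical points.
\item A $p$-harmonic function is a locally uniform limit of smooth solutions of the equations $\dv((\eps^2+|\nabla u|^2)^{(p-2)/2}\nabla u)=0$, which are uniformly elliptic in nondivergence form \cite{Le}. So $u-\mu x_N$ lies in a fixed Pucci class for every $\mu\in\R$. When it is nonnegative, the Harnack inequality and Hopf's barrier apply to it with constants depending only on $N$ and $p$ (see \cite{CC}, Chapters 2 and 4).
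\item If $p\geq2$ and $u$ is $p$-harmonic, then $|\nabla u|^{(p-2)/2}\nabla u\in W^{1,2}_{loc}$ (see \cite{Li}, Chapter 4).
\end{enumerate}

\begin{defn}
The set $\PP(E)$ consists of the nonnegative $u\in W^{1,p}_{loc}(\R^N)$ which are $p$-harmonic in $\Omega$ and whose quasi-continuous representative vanishes quasi-everywhere (q.e.) on $E$.
\end{defn}

A nonzero $u\in\PP(E)$ is positive in $\Omega$, since $\Omega$ is connected. A compactly supported $\varphi\in W^{1,p}(\R^N)$ which vanishes q.e. on $E$ belongs to $W^{1,p}_0(\Omega)$, so it is a valid test function (\cite{HKM}, Theorem 4.5). For such $\varphi$, and $u\neq0$, we have the logarithmic Caccioppoli inequality (\cite{HKM}, Chapter 3)
\begin{equation}\label{log}
\int|\varphi|^p|\nabla\log u|^p\,dx\leq C\int|\nabla\varphi|^p\,dx.
\end{equation}
Testing against $\eta\min(u/\eps,1)$, with $0\leq\eta\in C_0^\infty(\R^N)$, and letting $\eps\to0$ shows that $u$ is a subsolution in $\R^N$.

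\section{Slopes}

The \textit{slopes} of $u\in\PP(E)$ are the nonincreasing functions
\[
m_u^\pm(R)=\inf_{K_R^\pm}\frac{u(x)}{|x_N|}.
\]
We drop the sign when $u$ is even. Every statement about $m_u^+$ has a counterpart for $m_u^-$, which we use without comment.

\begin{lem}\label{basic}
There is $M=M(N,p)\geq1$ such that, if $u\in\PP(E)$, $0\leq\mu\leq m_u^+(L)$ and $w=u-\mu x_N$, then
\begin{equation}\label{hopf}
c\,w(e)\,x_N\leq w(x)\leq C\,w(e)\,x_N^{-M}\ \mbox{ in }K^+_{L/2},\qquad w(e)\leq C(m_u^+(1)-\mu).
\end{equation}
Moreover, for every $R>0$ we have $c\,u(Re)\leq Rm_u^+(R)\leq u(Re)$, $m_u^+(2R)\geq c\,m_u^+(R)$, and
\begin{equation}\label{carleson}
\frac1R\sup_{K_R}u+\Big(R^{-N}\int_{K_R}|\nabla u|^p\,dx\Big)^{1/p}\leq C\max_\pm m_u^\pm(R).
\end{equation}
\end{lem}
\begin{proof}
Since $w\geq0$ in $K_L^+$, the two-sided bound follows from (P3), by Harnack chains and Hopf's barrier. The lower bound gives $m_u^+(1)-\mu\geq c\,w(e)$. Taking $\mu=0$ and rescaling gives the next two assertions.

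For \eqref{carleson} let $R=1$ and $\max_\pm m_u^\pm(1)=1$. Then $u\leq C|x_N|^{-M}$ in $K_4$, so $\int_{K_4}u^{1/(2M)}\,dx\leq C$. A nonnegative subsolution is locally bounded by its mean of any positive order (\cite{HKM}, Theorem 3.34). Thus $u\leq C$ in $K_2$, and Caccioppoli's inequality bounds the gradient.
\end{proof}

\begin{lem}\label{compact}
Let $u_k\in\PP(E_k)$, and assume that $m^\pm_{u_k}(1)$ are bounded. Then a subsequence converges to a function $u_\infty$ weakly in $W^{1,p}_{loc}(\R^N)$ and in $C^1_{loc}(\R^N\setminus H)$, and the traces converge in $L^1_{loc}(H)$. If the trace of $u_\infty$ is zero, then $u_\infty=\ell_{a,b}$ for some $a,b\geq0$, the convergence holds in $L^\infty_{loc}(\R^N)$, and $m^+_{u_k}(R)\to a$, $m^-_{u_k}(R)\to b$ for every $R>0$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{carleson}, (P1), and the compactness of the trace operator. It also follows that $u_\infty\leq C(1+|x|)$.

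Suppose that the trace vanishes. The odd reflection of $u_\infty|_{\R^N_+}$ is an entire $p$-harmonic function of at most linear growth, so it is linear by (P1). The same holds in $\R^N_-$, and $u_\infty=\ell_{a,b}$. For $x\in H$ the local bound for subsolutions gives $\limsup_k\sup_{B_r(x)}u_k\leq Cr$. Together with the convergence off $H$, this gives convergence in $L^\infty_{loc}$.

Clearly $\limsup m^+_{u_k}(R)\leq a$. Let $B^+$ be the upper half of $B_{2\sqrt NR}$, and choose $\eps_k\to0$ with $(ax_N-\eps_k)^+\leq u_k$ in $B^+$. Let $h_k$ be $p$-harmonic in $B^+$ with boundary values $(ax_N-\eps_k)^+$. Then $h_k\leq u_k$ and $|h_k-ax_N|\leq\eps_k$. By odd reflection and (P1), $h_k\to ax_N$ in $C^1(\overline{K_R^+})$. Hence $\liminf m^+_{u_k}(R)\geq a$.
\end{proof}

\section{Sparse cubes}

For a closed dyadic cube $Q\subset H$ with center $x_Q$ and side $r_Q$, let $\hat Q=Q\times[-r_Q/2,r_Q/2]$, and let $2\hat Q$ be the concentric open cube of twice the side. We denote by $\capa_p(F,U)$ the infimum of $\int|\nabla\psi|^p\,dx$ over all $\psi\in C_0^\infty(U)$ with $0\leq\psi\leq1$ and $\psi=1$ on $F$.

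\begin{defn}\label{def_sparse}
Fix any $\gamma\in(0,\gamma_0]$, where $\gamma_0(N,p)$ is given by the next lemma. A dyadic cube $Q$ is \textit{sparse} if $\capa_p(E\cap Q,2\hat Q)<\gamma r_Q^{N-p}$. We let $\rho(x')$ be the supremum of $r_Q$ over the sparse cubes containing $x'$, with $\rho(x')=0$ if there are none. For $j\geq0$, $\Sp_j$ is the family of maximal elements among the sparse cubes contained in $\overline{K'_{R_j}}$, and
\[
\delta_j=R_j^{-N}\sum_{Q\in\Sp_j}r_Q^N.
\]
\end{defn}

We always have $R_j^N\delta_j\leq\int_{K'_{R_j}}\rho\,dx'$. If $\delta_j\to0$, then no large dyadic cube with a vertex at the origin is sparse, and equality holds for large $j$. Summing in $j$ we obtain
\begin{equation}\label{sum}
\II(E)<\infty\iff\sum_j\delta_j<\infty.
\end{equation}

The first of the next two lemmas says that solutions pass through sparse cubes. The second says that the sparse cubes control the trace.

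\begin{lem}\label{crossing}
There is $\gamma_0(N,p)>0$ with the following property. If $\gamma\leq\gamma_0$, $Q$ is sparse, and $u\in\PP(E)$, then there is a set $G\subset Q$ with $|G|\geq c\,r_Q^{N-1}$ such that
\[
u\geq c\max_\pm u(x_Q\pm r_Qe)\quad\mbox{on }G\times[-r_Q,r_Q].
\]
\end{lem}
\begin{proof}
We may assume $r_Q=1$, $x_Q=0$ and $u\neq0$. Take $\psi$ as in the definition of capacity, with $\int|\nabla\psi|^p\,dx<\gamma$. We have $\sup_t\psi(x',t)^p\leq2^{p-1}\int|\pd_N\psi(x',t)|^p\,dt$. So, if $\gamma_0$ is small, the set $G_1$ of those $x'\in\frac12Q$ with $\sup_t\psi(x',t)\leq\frac12$ fills at least half of $\frac12Q$.

Let $\eta$ be a cutoff equal to $1$ on $\frac12Q\times[-1,1]$ and supported in $Q\times(-2,2)$. By \eqref{log} with $\varphi=(1-\psi)\eta$,
\[
\int_{G_1\times(-1,1)}|\nabla\log u|^p\,dx\leq C.
\]
Hence for $x'$ in at least half of $G_1$ the oscillation of $\log u(x',\cdot)$ on $[-1,1]$ is at most $C$. By Harnack's inequality $u(x',\pm1)\geq c\,u(\pm e)$, and the lemma follows.
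\end{proof}

\begin{lem}\label{trace}
If $\delta_j<1$, there is a set $U\subset\overline{K_{R_j}}$ with $|U|\leq2^NR_j^N\delta_j$ such that
\[
\int_{K'_{R_j}}|w|\,dx'\leq C|U|^{1-1/p}\Big(\int_U|\nabla w|^p\,dx\Big)^{1/p}
\]
for every $w\in W^{1,p}_{loc}(\R^N)$ which vanishes q.e. on $E$.
\end{lem}
\begin{proof}
The cubes of $\Sp_j$ cover $K'_{R_j}\setminus E$, and $w=0$ almost everywhere on $E$ for the measure $dx'$. Since $\delta_j<1$, the parents of these cubes lie in $\overline{K'_{R_j}}$ and are not sparse. Let $P$ run over the maximal ones among the parents, and put $U=\bigcup\hat P$. Maz'ya's inequality (\cite{Maz}, Section 14.1.2) states that
\[
\capa_p(E\cap P,2\hat P)\int_{\hat P}|w|^p\,dx\leq Cr_P^N\int_{\hat P}|\nabla w|^p\,dx.
\]
Since $P$ is not sparse, this and the trace inequality in a cube give
\[
\int_P|w|\,dx'\leq C\int_{\hat P}\Big(\frac{|w|}{r_P}+|\nabla w|\Big)dx\leq C|\hat P|^{1-1/p}\Big(\int_{\hat P}|\nabla w|^p\,dx\Big)^{1/p}.
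\]
We sum over $P$ and apply H\"older's inequality.
\end{proof}

\section{Comparison near the hyperplane}

We now show that an inequality between two solutions which holds outside a thin layer around $H$ almost holds inside it. The scheme of halving the layer repeatedly comes from the linear argument of \cite{DS}. Thin boundary layers are also used for the nonlinear boundary Harnack principle in \cite{Ha2}. Since $\Omega$ need not be uniform, we give a full proof.

\begin{lem}\label{layer}
Given $M_0\geq1$ and $\eps>0$ there is $h=h(N,p,M_0,\eps)\in(0,1)$ with the following property. Let $u_1,u_2\in\PP(E)$ satisfy $u_1\leq M_0$ in $K_4$ and $u_2\geq|x_N|/M_0$ in $K_2$. If $u_1\leq u_2$ in $K_2\cap\{|x_N|\geq h\}$, then $u_1\leq(1+\eps)u_2$ in $K_1$.
\end{lem}
\begin{proof}
Here the constants may depend on $M_0$. Fix an integer $J>32(N+p)$ and put $\kappa=h^{1/(16p)}$. We claim that, for small $h$, any $\lambda\geq1$ and any $r\in[1,2]$,
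\begin{multline*}
u_1\leq\lambda u_2\mbox{ in }K_r\cap\{|x_N|\geq h\}\\
\Longrightarrow\quad u_1\leq(1+\kappa)^{J+1}\lambda u_2\mbox{ in }K_{r-(J+2)\sqrt h}\cap\{|x_N|\geq h/2\}.
\end{multline*}
Applying this with $h,h/2,h/4,\dots$ proves the lemma, because the losses in $\lambda$ and in $r$ form geometric series.

Let $\lambda_i=(1+\kappa)^i\lambda$ and $z_i=(u_1-\lambda_iu_2)^+$. Take cutoffs $\eta_i$ supported in $K_{r-i\sqrt h}$, equal to $1$ on $K_{r-(i+1)\sqrt h}$, with $|\nabla\eta_i|\leq Ch^{-1/2}$. Put $I_i=\int|\nabla(\eta_iz_i)|^p\,dx$. Since $\eta_iz_i$ vanishes for $|x_N|\geq h$,
\begin{equation}\label{thin}
\int(\eta_iz_i)^p\,dx\leq Ch^pI_i.
\end{equation}
We test the equations of $u_1$ and $\lambda u_2$ against $\eta_0^pz_0$ and use \eqref{mono} with $\xi=\nabla u_1$. This gives
\[
I_0\leq C\int_{K_2}\big(|\nabla u_1|^p+h^{-p/2}u_1^p\big)\,dx\leq Ch^{-p/2}.
\]

On the set $D=\{\eta_{i+1}z_{i+1}>0\}$ we have $\eta_i=1$ and $z_i\geq\kappa\lambda_iu_2$. So \eqref{log}, applied to $u_2$ and $\varphi=\eta_iz_i$, gives $\int_D|\lambda_i\nabla u_2|^p\,dx\leq C\kappa^{-p}I_i$. Since $\nabla u_1=\nabla z_i+\lambda_i\nabla u_2$ on $D$, the function $g=|\nabla u_1|+\lambda_{i+1}|\nabla u_2|$ satisfies $\int_Dg^p\,dx\leq C\kappa^{-p}I_i$. Let
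\[
B=(A(\nabla u_1)-A(\lambda_{i+1}\nabla u_2))\cdot\nabla z_{i+1}.
\]
Testing against $\eta_{i+1}^pz_{i+1}$ and using \eqref{thin} we find
\[
\int\eta_{i+1}^pB\,dx\leq Ch^{-1/2}\int_Dg^{p-1}z_i\,dx\leq Ch^{1/2}\kappa^{-p}I_i.
\]
By \eqref{mono}, $|\nabla z_{i+1}|^p\leq\tau^pg^p+C\tau^{-2}B$ for every $\tau\in(0,1)$. With $\tau=h^{1/8}$ we obtain
\[
I_{i+1}\leq C\kappa^{-p}\big(h^{p/8}+h^{1/4}+h^{p/2}\big)I_i\leq Ch^{1/16}I_i.
\]
Therefore $\int(\eta_Jz_J)^p\,dx\leq Ch^{J/16}$.

Suppose that the conclusion of the claim fails at a point $y$. By (P1), $u_1\geq(1+\kappa/2)\lambda_Ju_2$ in a ball of radius $c\kappa h$ about $y$. In this ball $\eta_J=1$ and $z_J\geq c\kappa h$. Thus $\int(\eta_Jz_J)^p\,dx\geq c\,h^{2(N+p)}$, which is impossible for small $h$.
\end{proof}

\begin{cor}\label{bhp}
Let $u,v\in\PP(E)$ be nonzero, with $v$ even in $x_N$. Then for every $R>0$
\[
c\min_\pm\frac{u(\pm Re)}{v(Re)}\leq\frac uv\leq C\max_\pm\frac{u(\pm Re)}{v(Re)}\quad\mbox{in }K_R\setminus E.
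\]
\end{cor}
\begin{proof}
Let $R=1$ and $v(e)=1$. If $\max_\pm u(\pm e)=1$, Lemma \ref{basic} gives $M_0(N,p)$ such that $u\leq M_0$ in $K_4$ and $v\geq|x_N|/M_0$ in $K_2$. Take $h$ from Lemma \ref{layer} with $\eps=1$, and apply that lemma to $u$ and $M_0^2h^{-1}v$. For the lower bound normalize $\min_\pm u(\pm e)=1$ and exchange the roles of $u$ and $v$.
\end{proof}

\chapter{Monotone symmetric solutions}\label{ch_sym}

\section{Existence}

By a \textit{symmetric solution} we mean a nonzero $v\in\PP(E)$ which is even in $x_N$ and satisfies $\pd_Nv\geq0$ in $\R^N_+$. We obtain one by solving in balls, where evenness follows from uniqueness, and passing to the limit. This scheme is used in \cite{Ag} for equations with a prescribed measure on $H$. The monotonicity comes from reflection in the planes parallel to $H$.

\begin{prop}\label{existence}
For every $1<p<\infty$ there exists a symmetric solution.
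\end{prop}
\begin{proof}
For large $n$ the set $E\cap\overline{B_{n/2}}$ has positive capacity. Let $1-v_n$ be its $p$-capacitary potential in $B_n$. Then $0\leq v_n\leq1$, $v_n$ is a subsolution in $B_n$, and $v_n$ is even by uniqueness.

Let $t>0$. In the cap $B_n\cap\{x_N>t\}$ the function $v_n$ is $p$-harmonic, and $v_n(x',2t-x_N)$ is a subsolution. They agree on the flat part of the boundary, and $v_n=1$ on the rest. Hence $v_n(x',2t-x_N)\leq v_n(x)$ in the cap, which gives $\pd_Nv_n\geq0$ on $\{x_N=t\}$.

By monotonicity and Harnack's inequality, the functions $v_n/v_n(e)$ are locally uniformly bounded. So they are bounded in $W^{1,p}_{loc}$, and a subsequence converges to a symmetric solution with $v(e)=1$.
\end{proof}

\section{Absence of critical points}

In the rest of this chapter $p\geq2$. For a $p$-harmonic function $V$ we write $V_N=\pd_NV$. Where $\nabla V\neq0$ we put
\[
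n=\frac{\nabla V}{|\nabla V|},\qquad f=\log|\nabla V|,\qquad\ba=I+(p-2)\,n\otimes n,\qquad|\zeta|_\ba^2=\ba\zeta\cdot\zeta,
\]
and $\zeta^\perp=\zeta-(\zeta\cdot n)n$. There the equation reads $\ba:D^2V=0$. Differentiating it shows that each $\pd_iV$ is annihilated by
\[
\LL=\ba:D^2+2(p-2)(\nabla f)^\perp\cdot\nabla.
\]
We also note that
\begin{equation}\label{flux}
\pd_NA(\nabla V)=|\nabla V|^{p-2}\ba\nabla V_N,\qquad\dv\pd_NA(\nabla V)=0.
\end{equation}
We treat separately the points where $|\nabla V|/V_N$ is large and those where it is bounded. For the former we use a maximum principle argument in the spirit of Korevaar's gradient estimate \cite{Ko}.

\begin{lem}\label{bernstein}
There are $\eps_0\in(0,\frac1{N+p}]$, $\theta_0\in(0,1)$ and $W_0,T_0\geq1$, depending only on $N$ and $p$, with the following property. Let $V$ be $p$-harmonic and $\phi\in C^2$ near a point $x_0$, and let $\tau\geq0$. Suppose that at $x_0$
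\[
V_N\geq0,\quad|\nabla V|\geq W_0(V_N+\tau)>0,\quad\phi>0,\quad|\nabla\phi-e|\leq\eps_0,\quad\phi\,\ba:D^2\phi\geq-1.
\]
If $\theta_0\leq\theta\leq1$ and $T\geq T_0$, then $\phi^T|\nabla V|^\theta/(V_N+\tau)$ has no local maximum at $x_0$.
\end{lem}
\begin{proof}
Since $D^2V\,n=|\nabla V|\nabla f$, the equation shows that the trace of $D^2V$ on the orthogonal complement of $n$ is $-(p-1)|\nabla V|\pd_nf$. Hence
\[
\frac{|D^2V|^2}{|\nabla V|^2}\geq\Big(1+\frac{(p-1)^2}{N-1}\Big)(\pd_nf)^2+2|(\nabla f)^\perp|^2.
\]
Using $\LL\pd_iV=0$ we obtain the refined Kato inequality
\begin{align*}
\LL f&=\frac{|D^2V|^2}{|\nabla V|^2}+(p-2)|\nabla f|^2-2|\nabla f|_\ba^2\\
&\geq(p-2)|(\nabla f)^\perp|^2-\frac{N-p}{N-1}(p-1)(\pd_nf)^2\geq-\kappa_0|\nabla f|_\ba^2,
\end{align*}
where $\kappa_0=\frac{N-2}{N-1}<1$. We take $\theta_0=(1+\kappa_0)/2$. The function $g=\log(V_N+\tau)$ satisfies $\LL g=-|\nabla g|_\ba^2$.

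Suppose that $\theta f-g+T\log\phi$ has a local maximum at $x_0$. There we write $\nabla f=(T/\phi)\zeta$, so that $\nabla g=(T/\phi)(\theta\zeta+\nabla\phi)$. Applying $\LL$ and dividing by $(T/\phi)^2$ gives
\[
0\geq\theta(\theta-\kappa_0)|\zeta|_\ba^2+|\nabla\phi|_\ba^2+2\theta\,\ba\zeta\cdot\nabla\phi+2(p-2)\zeta^\perp\cdot\nabla\phi-\frac CT.
\]
The third and fourth terms are bounded combinations of $\zeta\cdot\nabla\phi$ and $(\zeta\cdot n)(n\cdot\nabla\phi)$. We have $|n\cdot\nabla\phi|\leq\eps_0+W_0^{-1}$. Moreover
\[
\pd_Nf=\frac{V_N+\tau}{|\nabla V|}\,n\cdot\nabla g,
\]
so that $|\zeta\cdot\nabla\phi|\leq\eps_0|\zeta|+W_0^{-1}(|\zeta|+2)$. Therefore
\[
0\geq c(1+|\zeta|^2)-C(\eps_0+W_0^{-1})(1+|\zeta|)-C/T_0.
\]
This is false if $\eps_0$ is small and $W_0$, $T_0$ are large.
\end{proof}

\begin{lem}\label{weak}
Let $V$ be $p$-harmonic in a ball $B_{8r}$ with $V_N\geq0$. Suppose that $|\nabla V|\leq W_1V_N$ on $\{V_N<l\}$, where $l>0$. Then
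\[
\inf_{B_{2r}}\min(V_N,l)^{p-1}\geq c(N,p,W_1)\,r^{-N}\int_{B_{2r}}\min(V_N,l)^{p-1}\,dx.
\]
\end{lem}
\begin{proof}
Both $X=A(\nabla V)$ and $Y=V_N^{p-1}$ are locally Lipschitz functions of $|\nabla V|^{(p-2)/2}\nabla V$. So they belong to $W^{1,2}_{loc}$ by (P4), and their derivatives vanish a.e. on the critical set. By \eqref{flux}, a.e. on $\{V_N<l\}$ we have $\pd_NX=\mathbf b\nabla Y$. Here $\mathbf b=(p-1)^{-1}(|\nabla V|/V_N)^{p-2}\ba$ at the noncritical points of this set, and $\mathbf b=I$ elsewhere. The ellipticity of $\mathbf b$ depends only on $p$ and $W_1$.

Test $\dv\pd_NX=0$ against $\psi\chi(Y)$, where $0\leq\psi\in C_0^\infty$ and $\chi\geq0$ is Lipschitz, nonincreasing, and zero on $[l^{p-1},\infty)$. We get $\int\chi(Y)\mathbf b\nabla Y\cdot\nabla\psi\,dx\geq0$. Letting $\chi$ increase to the indicator of $[0,l^{p-1})$, we see that $\min(Y,l^{p-1})$ is a supersolution of $\dv(\mathbf b\nabla\,\cdot)=0$. The conclusion is the weak Harnack inequality for this equation (\cite{GT}, Theorem 8.18).
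\end{proof}

\begin{thm}\label{nocritical}
Let $V$ be positive, nonconstant and $p$-harmonic in $\R^N_+$, with $V_N\geq0$. Then $V_N>0$ in $\R^N_+$. Moreover, there are $T\geq1$ and a compact set $\mathcal K\subset\R^N_+$, depending only on $N$ and $p$, such that
\[
V_N(x)\geq c_*x_N^T\quad\mbox{in }K_2^+.
\]
The constant $c_*>0$ depends only on $N$, $p$, a positive lower bound for $V_N$ on $\mathcal K$, and an upper bound for $|\nabla V|$ on $\mathcal K$.
\end{thm}
\begin{proof}
Let $V^*=\sup V\in(0,\infty]$. By the strong maximum principle $V<V^*$. We first note that $V(x)\to V^*$ as $|x|\to\infty$ in every cone $\{x_N\geq\eps|x|\}$. Indeed, given $y\in\R^N_+$ and a distant point $x$ of the cone, we have $V(y',|x|)\geq V(y)$. If $V^*=\infty$, Harnack's inequality gives $V(x)\geq c_\eps V(y)$. If $V^*<\infty$, it gives $V^*-V(x)\leq C_\eps(V^*-V(y))$. Since $y$ is arbitrary, the assertion follows.

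Next, $V_N>0$ wherever $\nabla V\neq0$. Otherwise $V_N\equiv0$ on a component of $\{\nabla V\neq0\}$, because $\LL V_N=0$. Then $\nabla V$ is constant along an upward vertical ray as long as the ray stays in this component, so the ray never leaves it. Thus $V$ is constant on the ray, which contradicts the previous paragraph.

Fix $y\in\R^N_+$, put $y^0=(y',y_N/2)$, and let
\[
\phi_0(x)=(x-y^0)\cdot e-\frac{\eps_0}2|x-y^0|.
\]
In the cone $\{\phi_0>0\}$ we have $|\nabla\phi_0-e|=\eps_0/2$, $\phi_0\leq|x-y^0|$, and $|x-y^0|\,\ba:D^2\phi_0\geq-\frac12$. Also $\phi_0(y)\geq y_N/4$.

Let us show that $|\nabla V|\leq CV_N$ near $y$, with a constant depending on $V$ and $y$. Choose $t_0\in(V(y),V^*)$, and then $R>y_N$ so large that $V>t_0$ on the compact set $\{\phi_0\geq0\}\cap\pd B_R(y^0)$. If $\Lambda$ is large, the function
\[
\phi=\phi_0-\Lambda\big((V-t_0)^+\big)^3
\]
is negative on $\pd B_R(y^0)$. So $D=\{\phi>0\}\cap B_R(y^0)$ contains $y$, has compact closure in $\R^N_+$, and $\phi=0$ on $\pd D$. For $\tau>0$ let $x_\tau$ be a maximum point of $\phi^{T_0}|\nabla V|/(V_N+\tau)$ in $\overline D$.

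Suppose that the maxima tend to infinity along a sequence $\tau\to0$. Then $x_\tau\in D$ and $|\nabla V|/(V_N+\tau)\to\infty$ at $x_\tau$. Since $V_N>0$ at noncritical points, compactness gives $|\nabla V(x_\tau)|\to0$. As $\ba:D^2V=0$, it follows that both $\nabla(\phi-\phi_0)$ and $\ba:D^2(\phi-\phi_0)$ tend to zero at $x_\tau$. This contradicts Lemma \ref{bernstein} with $\theta=1$. Hence the maxima are bounded, and $|\nabla V|\leq CV_N$ near $y$. By Lemma \ref{weak} the set $\{V_N=0\}$ is open. It is also closed, and it is not all of $\R^N_+$. Therefore $V_N>0$.

Now $V$ is smooth, and we prove the lower bound. Let $\beta$ be large, with $\beta/(\beta+1)\geq\theta_0$, and put
\[
T=\max\big(100\beta,(\beta+1)T_0\big),\qquad W=\frac{|\nabla V|}{V_N},\qquad Z=\frac{\max(1,W/W_0)^\beta}{V_N}.
\]
Given $y\in K_2^+$, let $z$ be a maximum point of $\phi_0^TZ$ on $\{\phi_0\geq0,\ x_N\leq4\}$. We claim that $z_N\geq3$.

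Suppose not. If $W(z)>W_0$, then near $z$ the function $(\phi_0^TZ)^{1/(\beta+1)}$ is a multiple of the one in Lemma \ref{bernstein}, with $\tau=0$ and $\theta=\beta/(\beta+1)$. That is impossible, so $W(z)\leq W_0$. Let $r=\beta\phi_0(z)/T\leq3/100$. In $B_{8r}(z)$ we have $x_N<4$ and $\phi_0\geq(1-16\beta/T)\phi_0(z)$, and maximality gives
\begin{equation}\label{maximal}
\frac{V_N(x)}{V_N(z)}\geq\max\Big(1,\frac{W(x)}{W_0}\Big)^\beta\Big(\frac{\phi_0(x)}{\phi_0(z)}\Big)^T.
\end{equation}
The last factor is at least $\exp(-20\beta)$ in $B_{8r}(z)$. In $B_{r/4}(z+re)$ we have $\phi_0\geq\phi_0(z)+r/2$, so there it is at least $\exp(\beta/4)$. Put $l=\exp(\beta/4)V_N(z)$. By \eqref{maximal}, $V_N\geq l$ in $B_{r/4}(z+re)$, and $W\leq\exp(21)W_0$ on $\{V_N<l\}\cap B_{8r}(z)$. Lemma \ref{weak} gives $V_N(z)\geq c\,l$, with $c$ independent of $\beta$. This is false if $\beta=\beta(N,p)$ is large, and the claim is proved.

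Thus $z$ lies in $\mathcal K=\{3\leq x_N\leq4,\ |x'|\leq2\sqrt N+8/\eps_0\}$, and
\[
\frac1{V_N(y)}\leq Z(y)\leq\Big(\frac{16}{y_N}\Big)^T\max_{\mathcal K}Z.\qedhere
\]
\end{proof}

\section{A weighted Hardy inequality}

Poincar\'e inequalities with the weight $|\nabla v|^{p-2}$ were obtained in \cite{DSc} for equations with a positive right hand side. Here the right hand side vanishes off $E$, and we use monotonicity instead. A symmetric solution is not constant, because $E$ has positive capacity, so Theorem \ref{nocritical} applies to it.

\begin{prop}\label{hardy}
Let $v$ be a symmetric solution and $\omega=|\nabla v|^{p-2}$. For every compactly supported $\varphi\in W^{1,p}(\R^N)$,
\[
\int\omega\varphi^2\,dx\leq C\int x_N^2\,\omega|\nabla\varphi|^2\,dx.
\]
\end{prop}
\begin{proof}
By symmetry it is enough to integrate over $\R^N_+$, where $v$ is smooth and $v_N>0$. Fix $\sigma>0$. In $\{x_N\geq\sigma\}$ put $t=x_N-\sigma$, $X=A(\nabla v)$, $\xi=t\nabla v_N/v_N$, and
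\[
Y=\frac1{v_N}\Big(t\,(X\cdot e)\,e-\frac{t^2}2\pd_NX\Big)=t\omega\Big(e-\frac12\ba\xi\Big).
\]
By \eqref{flux}, the field in the first parenthesis has divergence $X\cdot e=\omega v_N$. Hence
\[
\dv Y=\omega\Big(1-\xi\cdot e+\frac12|\xi|_\ba^2\Big)\geq\frac\omega6\big(1+|\xi|^2\big),
\]
where we used $|\xi|_\ba\geq|\xi|$. Since $Y=0$ on $\{x_N=\sigma\}$,
\[
\frac16\int_{\{x_N>\sigma\}}\omega(1+|\xi|^2)\varphi^2\,dx\leq-2\int_{\{x_N>\sigma\}}\varphi\,Y\cdot\nabla\varphi\,dx.
\]
We have $|Y|\leq Cx_N\omega(1+|\xi|)$. We apply the Cauchy--Schwarz inequality and let $\sigma\to0$.
\end{proof}

Note that $\varphi$ need not vanish on $H$. We can now improve Lemma \ref{layer} when one of the solutions is symmetric. The point of the next lemma is that $h$ does not depend on $g$.

\begin{lem}\label{linear}
Given $M_0\geq1$ there is $h=h(N,p,M_0)\in(0,1)$ with the following property. Let $u\in\PP(E)$ and let $v$ be a symmetric solution, with $u,v\leq M_0$ in $K_4$ and $v_N\geq x_N^T/M_0$ in $K_2^+$. Let $w$ be either $u-v$ or $v-u$, and let $0<g\leq\frac12$. If $w\geq0$ in $K_2$ and $w\geq gv$ in $K_2\cap\{|x_N|\geq h\}$, then $w\geq gv/2$ in $K_1$.
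\end{lem}
\begin{proof}
The constants may depend on $M_0$, but not on $g$. As in Lemma \ref{layer}, it is enough to show that for small $h$, any $g'\in[g/2,g]$ and any $r\in[1,2]$,
\begin{multline*}
w\geq g'v\mbox{ in }K_r\cap\{|x_N|\geq h\}\\
\Longrightarrow\quad w\geq(g'-gh)v\mbox{ in }K_{r-2\sqrt h}\cap\{|x_N|\geq h/2\}.
\end{multline*}
Let $z=(g'v-w)^+$. It is the positive part of $\pm(\lambda v-u)$ for some $\lambda\in[\frac12,\frac32]$, and $z\leq gM_0$ in $K_2$. For a cutoff $\eta$ supported in $K_r$, we test the equations of $u$ and $\lambda v$ against $\eta^pz$. By \eqref{mono} with $\xi=\lambda\nabla v$ and Young's inequality,
\[
\int\eta^p\big(\omega|\nabla z|^2+|\nabla z|^p\big)\,dx\leq C\int\big(\omega z^2|\nabla\eta|^2+z^p|\nabla\eta|^p\big)\,dx.
\]
The function $\eta z$ vanishes for $|x_N|\geq h$. We apply Proposition \ref{hardy} to $\eta^{p/2}z$ and the one-dimensional Poincar\'e inequality to $\eta z$. It follows that
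\[
J(t)=\int_{K_t}\Big(\frac{\omega z^2}{h^2}+\frac{z^p}{h^p}\Big)dx\quad\mbox{satisfies}\quad J(t-Dh)\leq CD^{-2}J(t)
\]
whenever $D\geq1$ and $Dh<t\leq r$. We fix $D$ with $CD^{-2}\leq\frac12$ and iterate. Since $\int_{K_2}\omega\,dx\leq C$ and $g^p\leq g^2$,
\[
J(r-\sqrt h)\leq Cg^2h^{-p}\exp(-c/\sqrt h).
\]

Let $y\in K_{r-2\sqrt h}$ with $|y_N|\geq h/2$. In $B_{h/8}(y)$ we have $|\nabla v|\geq c\,h^T$, and the $C^{\alpha_0}$ seminorms of $\nabla u$ and $\nabla v$ are at most $Ch^{-2}$. So $|\nabla u|+\lambda|\nabla v|$ varies by at most a factor $2$ in the ball $B$ of radius $h^{(T+3)/\alpha_0}$ about $y$. By (P2), $z$ is a subsolution in $B$ of an equation with bounded ellipticity ratio. The local maximum principle (\cite{GT}, Theorem 8.17) gives
\[
z(y)^2\leq\frac C{|B|}\int_Bz^2\,dx\leq Ch^{-C}J(r-\sqrt h).
\]
Since $v(y)\geq c\,h^{T+1}$, we conclude that $z(y)\leq gh\,v(y)$ for small $h$.
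\end{proof}

\chapter{Decay of the slopes}\label{ch_slopes}

In this chapter $1<p<\infty$ is arbitrary.

\section{Estimate from below}

The following lemma is a nonlinear version, at a single scale, of the estimate behind the minimum principle of Beurling and Dahlberg (see \cite{Da}).

\begin{lem}\label{lower}
Let $u\in\PP(E)$ be nonzero, $R>0$, and $S=\{x\in K_R^+:u(x)\geq2m_u^+(LR)\,x_N\}$. Then
\[
m_u^+(R)-m_u^+(LR)\geq c\,m_u^+(LR)\,R^{-N}|S|.
\]
\end{lem}
\begin{proof}
We may assume $R=1$ and $m_u^+(L)=1$. Let $B=B_{2\sqrt N}$, and let $B^+$ be its upper half. Fix a smooth function $g\not\equiv0$, odd in $x_N$, nonnegative in $B^+$, and with compact support in $K_1\setminus H$. The solution of $-\LL_0G=g$ in $B$, $G=0$ on $\pd B$, is odd and smooth in $\overline B$. By Hopf's lemma $G\geq c\,x_N$ in $K_1^+$.

Let $S'\subset S$ be compact. Take $\chi\in C_0^\infty(K_1^+\cap\{u>\frac32x_N\})$ with $0\leq\chi\leq1$ and $\chi=1$ on $S'$. For $0<\eps<\frac12$ let $y$ minimize $\int_{B^+}|e+\nabla y|^p\,dx$ among the functions in $W_0^{1,p}(B^+)$ with $y\geq\eps x_N\chi$. Then $x_N+y$ is a continuous supersolution, and comparison with $u$ and with $(1+\eps)x_N$ gives
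\[
0\leq y\leq\min(u-x_N,\eps x_N).
\]
The measure $\nu=-\Delta_p(x_N+y)$ is carried by the support of $\chi$. Indeed, off this support the $p$-harmonic replacement of $x_N+y$ stays above $x_N$, and so it is admissible.

Put $\EE=\int_{B^+}\Phi(|\nabla y|)\,dx$. By \eqref{mono} and \eqref{taylor},
\begin{align*}
\EE\leq C\int y\,d\nu\leq C\eps\int G\,d\nu&=C\eps\int_{B^+}(A(e+\nabla y)-e)\cdot\nabla G\,dx\\
&\leq C\eps\int_{B^+}yg\,dx+C\eps\,\EE.
\end{align*}
We fix $\eps$ so small that the last term is absorbed. Then \eqref{hopf}, with $\mu=1$, gives $\EE\leq C(m_u^+(1)-1)$.

On the other hand, $y=0$ on $H$ and $y=\eps x_N$ on $S'$. Jensen's inequality on each vertical line, between $H$ and the highest point of $S'$, gives $\EE\geq\Phi(\eps)|S'|$.
\end{proof}

\section{Estimate from above}

We shall use an averaged version of the slopes. Let $|x|_0^2=|x'|^2+x_N^2/(p-1)$, and choose $t_0>0$ with $\{|x|_0\leq2t_0\}\subset K_1$. Fix $0\leq\vartheta\in C_0^\infty((0,t_0))$ such that $\int_{\R^N_+}x_N^2\vartheta(|x|_0)\,dx=1$, and define
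\[
\alpha_u^\pm(R)=R^{-N-2}\int_{\R^N_\pm}u(x)\,|x_N|\,\vartheta(|x|_0/R)\,dx.
\]
Then $\alpha_u^\pm(R)\geq m_u^\pm(R)$, and $\alpha^+_u\equiv\mu$ if $u=\mu x_N$ in $\R^N_+$. Let
\[
\Gamma(x)=\int_{|x|_0}^\infty t^{-N-1}\int_{t/2}^t\sigma^{N+1}\vartheta(\sigma)\,d\sigma\,dt.
\]
This function is smooth, nonnegative, even in $x_N$, supported in $K_1$, and equal to a positive constant near the origin. For a function $f$ of $t=|x|_0$ we have $\LL_0(x_Nf)=x_Nt^{-N-1}(t^{N+1}f')'$. Hence, for every $\mu\in\R$,
\begin{equation}\label{green}
\alpha_u^+(2)-\alpha_u^+(1)=\int_{\R^N_+}(u-\mu x_N)\,\LL_0(x_N\Gamma)\,dx.
\end{equation}

We say that a nonzero $u\in\PP(E)$ is \textit{$\Lambda$-balanced} if $\Lambda^{-1}\leq m_u^+(R)/m_u^-(R)\leq\Lambda$ for all $R\geq1$. For such $u$ we put
\[
u_j(x)=\frac{u(R_jx)}{R_jm_u^+(R_j)},\qquad\mu_j^\pm=m^\pm_{u_j}(L),\qquad w_j=u_j-\ell_{\mu_j^+,\mu_j^-},
\]
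\[
d_j=\sum_\pm\log\frac{m_u^\pm(R_j)}{m_u^\pm(LR_j)},\qquad F_j=\int_{K_4'}u_j\,dx',\qquad\EE_j=\int_{K_2}\Phi(|\nabla w_j|)\,dx.
\]
In the rest of this section the constants may depend on $\Lambda$. By Lemma \ref{basic},
\begin{equation}\label{wbound}
c\leq\mu_j^\pm\leq C,\qquad0\leq d_j\leq C,\qquad0\leq w_j\leq Cd_j|x_N|^{-M}\ \mbox{ in }K_8.
\end{equation}

\begin{lem}\label{onescale}
Let $u$ be $\Lambda$-balanced. For all $j\geq0$ and $\eps>0$,
\begin{enumerate}
\item $\EE_j\leq C(F_j+d_j^2)$;
\item $\int_{K_1}\big(\Phi(w_j)+|x_N|\Phi(|\nabla w_j|)\big)\,dx\leq\eps F_j+C_\eps d_j^2$;
\item $|\log\alpha_u^\pm(R_{j+1})-\log\alpha_u^\pm(R_j)|\leq C(F_j+d_j^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
We omit the index $j$, except in $u_j$. The $p$-Laplacian of $\ell_{\mu^+,\mu^-}$ is the measure $((\mu^+)^{p-1}+(\mu^-)^{p-1})\,dx'$ on $H$. We test this equation and that of $u_j$ against $\eta^qw$, where $q=\max(p,2)$ and $\eta$ is a cutoff supported in $K_4$. By \eqref{mono} and Young's inequality,
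\begin{equation}\label{cacc}
\int\eta^q\Phi(|\nabla w|)\,dx\leq C\int\Phi(w|\nabla\eta|)\,dx+C\int_H\eta^qw\,dx'.
\end{equation}
For $0<x_N<h$ we have $w(x)\leq w(x',h)+\int_0^h|\pd_Nw(x',t)|\,dt$, and similarly below $H$. By Jensen's inequality and \eqref{wbound}, for $0<h\leq\sigma\leq1\leq r\leq4$,
\begin{equation}\label{poinc}
\int_{K_r}\Phi(w/\sigma)\,dx\leq C\frac h\sigma\int_{K_r}\Phi(|\nabla w|)\,dx+Ch^{-q(M+1)}d^2.
\end{equation}
Let $2\leq r<r'\leq3$, $\sigma=r'-r$, and $h=c\sigma$ with $c$ small. Then \eqref{cacc} and \eqref{poinc} give
\[
\int_{K_r}\Phi(|\nabla w|)\,dx\leq\frac12\int_{K_{r'}}\Phi(|\nabla w|)\,dx+CF+C(r'-r)^{-q(M+1)}d^2.
\]
The usual iteration over radii (\cite{Gi}, Lemma 6.1) removes the first term on the right, which proves (1).

By \eqref{cacc} with $\eta$ supported away from $H$, the integral of $\Phi(|\nabla w|)$ over $K_1\cap\{|x_N|\geq h\}$ is at most $C_hd^2$. Together with \eqref{poinc} for $\sigma=1$, this bounds the integral in (2) by $Ch\,\EE+C_hd^2$. So (2) follows from (1).

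Finally, $\int_{\R^N_+}(A(\nabla u_j)-A(\mu^+e))\cdot\nabla(x_N\Gamma)\,dx=0$. By \eqref{taylor}, the quantity
\[
\int_{\R^N_+}A_0\nabla w\cdot\nabla(x_N\Gamma)\,dx=-\int_{\R^N_+}w\,\LL_0(x_N\Gamma)\,dx-(p-1)\int_Hw\,\Gamma\,dx'
\]
is at most $C\EE$ in absolute value. By \eqref{green}, $|\alpha^+_{u_j}(2)-\alpha^+_{u_j}(1)|\leq C(F+\EE)$. Both averages are at least $\mu^+\geq c$, and (3) follows from (1).
\end{proof}

In the next proposition the numbers $\delta_j$ are those of $E$, although $u$ may vanish on a larger set.

\begin{prop}\label{upper}
Assume $\delta_j\to0$, and let $\Lambda\geq1$. There are $j_0$ and a sequence $\eps_j\downarrow0$ with the following property. If $E'\supset E$ is a closed proper subset of $H$, $u\in\PP(E')$ is $\Lambda$-balanced, and $j_0\leq i\leq k$, then
\begin{equation}\label{flat}
F_i+d_i\leq\eps_i,\qquad\max\Big(\frac{u(\pm R_ie)}{R_i},\,\alpha_u^\pm(R_i)\Big)\leq(1+\eps_i)\,m_u^\pm(R_i),
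\end{equation}
\begin{equation}\label{slow}
\log\frac{m_u^\pm(R_i)}{m_u^\pm(R_k)}\leq\sum_{j=i}^k(F_j+d_j)\leq C\sum_{j=i}^k\delta_j+\eps_k.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{trace} and \eqref{carleson}, for each fixed $n$ and all large $j$ we have $\int_{K'_{2^n}}u_j\,dx'\leq C_n\delta_{j+n}^{1-1/p}$. This tends to zero uniformly in $u$ and $E'$. So along any sequence of such functions, with $j\to\infty$, the limit in Lemma \ref{compact} is $\ell_{1,b}$ with $b\in[\Lambda^{-1},\Lambda]$. Arguing by contradiction we obtain \eqref{flat}.

In what follows the sequence $\eps_k$ may be enlarged from line to line. The first inequality in \eqref{slow} is clear from the definition of $d_j$. Recall that $L=2^s$. By \eqref{flat} and part (3) of Lemma \ref{onescale},
\begin{align*}
\sum_{j=i}^kd_j\leq s\sum_\pm\log\frac{m_u^\pm(R_i)}{m_u^\pm(R_{k+s})}&\leq s\sum_\pm\log\frac{\alpha_u^\pm(R_i)}{\alpha_u^\pm(R_{k+s})}+\eps_k\\
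&\leq C\sum_{j=i}^k(F_j+d_j^2)+\eps_k.
\end{align*}
If $j_0$ is large the terms $d_j^2$ are absorbed, and
\begin{equation}\label{dF}
\sum_{j=i}^kd_j\leq C\sum_{j=i}^kF_j+\eps_k.
\end{equation}
On the other hand $F_j\leq2^N\int_{K_2'}w_{j+1}\,dx'$. We use Lemma \ref{trace} after rescaling, the inequality $t^p\leq C(1+\Phi(t))$, and part (1) of Lemma \ref{onescale}. For every $\eps>0$ they give
\[
F_j\leq C\delta_{j+2}^{1-1/p}(\delta_{j+2}+\EE_{j+1})^{1/p}\leq C_\eps\delta_{j+2}+\eps(F_{j+1}+d_{j+1}).
\]
We sum over $i\leq j\leq k$, use \eqref{dF}, and take $\eps$ small. This proves \eqref{slow}.
\end{proof}

\chapter{The cone of positive solutions}\label{ch_class}

Throughout this chapter $v$ is a fixed symmetric solution, given by Proposition \ref{existence}.

\section{The convergent case}

\begin{thm}\label{convergent}
Let $1<p<\infty$ and $\II(E)<\infty$.
\begin{enumerate}
\item For every $u\in\PP(E)$ there are $a,b\geq0$ such that $u=\ell_{a,b}+o(|x|)$ as $|x|\to\infty$. If $a=b=0$ then $u=0$.
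\item Every pair $(a,b)\in[0,\infty)^2$ occurs.
\item If $ab>0$, the pair $(a,b)$ occurs for only one $u\in\PP(E)$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{sum} we have $\sum\delta_j<\infty$. Since $v$ is $1$-balanced, \eqref{slow} shows that $m_v(R)$ has a positive limit as $R\to\infty$. We normalize this limit to be $1$, so that $v\geq|x_N|$.

Let $u\in\PP(E)$, and let $a$ and $b$ be the limits of $m_u^+(R)$ and $m_u^-(R)$. By Lemma \ref{trace} and \eqref{carleson}, the traces of $u(R_jx)/R_j$ tend to zero in $L^1_{loc}(H)$. By Lemma \ref{compact} these functions converge to $\ell_{a,b}$ in $L^\infty_{loc}$, which is the expansion in (1). If $a=b=0$, Corollary \ref{bhp} with $R\to\infty$ gives $u=0$.

Suppose that $u$ and $\tilde u$ have the same pair, with $ab>0$, and let $\eps>0$. For large $j$, Lemma \ref{layer} applies to $u(R_jx)/R_j$ and $(1+\eps)\tilde u(R_jx)/R_j$, with $M_0$ independent of $j$. Hence $u\leq(1+\eps)^2\tilde u$ in $\R^N$. Letting $\eps\to0$ and exchanging the two functions proves (3).

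To prove (2) let $E_n=E\cup(H\setminus K_n')$, with $n$ so large that $E_n\neq H$. Let $u_{n,R}$ be $p$-harmonic in $B_R\setminus E_n$ with $u_{n,R}-\ell_{a,b}\in W_0^{1,p}(B_R\setminus E_n)$. Since $\ell_{a,b}$ is a subsolution,
\[
\ell_{a,b}\leq u_{n,R}\leq\max(a,b)\,v.
\]
In particular the trace of $u_{n,R}$ is bounded by a constant $C_n$ independent of $R$. Comparison in each half-ball then gives $u_{n,R}\leq\ell_{a,b}+C_n$. Also by comparison, $u_{n,R}$ is nondecreasing in $R$, $n$, $a$ and $b$. So the limits
\[
u^{(n)}=\lim_{R\to\infty}u_{n,R}\in\PP(E_n),\qquad u_{a,b}=\lim_{n\to\infty}u^{(n)}\in\PP(E)
\]
exist, and $u_{a,b}\geq\ell_{a,b}$.

Assume first $ab>0$. Then $u^{(n)}$ is $\Lambda$-balanced with $\Lambda$ independent of $n$, and its slopes tend to $a$ and $b$. Proposition \ref{upper}, with $k\to\infty$, gives for $i\geq j_0$
\[
\frac{u^{(n)}(R_ie)}{R_i}\leq(1+\eps_i)\,a\exp\Big(C\sum_{j\geq i}\delta_j\Big).
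\]
This bound passes to $u_{a,b}$, and there is a similar one in $\R^N_-$. Hence the pair of $u_{a,b}$ is $(a,b)$. If $a>0=b$, we use that $\ell_{a,0}\leq u_{a,0}\leq u_{a,b'}$ for every $b'>0$. The case $b>0=a$ follows by reflection.
\end{proof}

\section{The divergent case}

For $u\in\PP(E)$ we now rescale $u$ and $v$ by the same factor:
\[
U_j(x)=\frac{u(R_jx)}{R_jm_v(R_j)},\qquad V_j(x)=\frac{v(R_jx)}{R_jm_v(R_j)}.
\]
We have $V_j\geq\max(|x_N|,V_j(x',0))$ in $K_1$. Lemma \ref{crossing}, applied to the cubes of $\Sp_{j-n}$, gives for each fixed $n\geq0$ and all $j\geq n$
\begin{equation}\label{mass}
\int_{K'_{2^{-n}}}V_j\,dx'\geq c_n\,\delta_{j-n}.
\end{equation}

\begin{thm}\label{comparable}
Let $1<p<\infty$ and $\II(E)=\infty$. Then every nonzero $u\in\PP(E)$ is $o(|x|)$ as $|x|\to\infty$, and $u/v$ is bounded above and below by positive constants.
\end{thm}
\begin{proof}
Suppose that $m_u^+(R)\to\mu>0$. By Lemma \ref{crossing}, for each $Q\in\Sp_j$ we have $u\geq c\mu r_Q$ on a set $G\times[0,r_Q]$ with $|G|\geq c\,r_Q^{N-1}$. So for $R=R_j$ large, the set $S$ of Lemma \ref{lower} has measure at least $c\,R_j^N\delta_j$. That lemma gives $c\mu\delta_j\leq m_u^+(R_j)-m_u^+(R_{j+s})$, and hence $\sum\delta_j<\infty$, contrary to \eqref{sum}. Thus both slopes tend to zero, and $u=o(|x|)$ by \eqref{carleson}.

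By Corollary \ref{bhp}, it remains to show that $\log(u(R_je)/u(-R_je))$ is bounded along a subsequence.

Assume first that $\delta_j$ is bounded away from zero along a subsequence. We apply \eqref{log} to $U_j$, with $\varphi$ equal to $V_j$ times a cutoff. By \eqref{carleson}, $\int_{K_1}V_j^p|\nabla\log U_j|^p\,dx\leq C$. Integrating on vertical lines gives
\[
\int_{K_1'}V_j(x',0)^p\,\Big|\log\frac{U_j(x',1)}{U_j(x',-1)}\Big|^p\,dx'\leq C.
\]
By Harnack's inequality the logarithm differs from $\log(u(R_je)/u(-R_je))$ by at most $C$. The desired bound follows from \eqref{mass} with $n=0$.

Assume now that $\delta_j\to0$. Let $i$ be large, and choose $k$ with $1\leq\sum_{j=i}^k\delta_j\leq2$. Multiplying $u$ and $v$ by constants, we arrange that $m_v(R_i)=\max_\pm m_u^\pm(R_i)=1$. It is enough to show that $m_u^+(R_i)\geq c$, since the same argument applies to $m_u^-(R_i)$.

Let $i\leq j\leq k$ and $\mu_j=m_u^+(R_j)$. By \eqref{slow}, $m_v(R_j)\geq c$. Corollary \ref{bhp} with $R=R_j$, evaluated at $\pm R_ie$, then gives $\max_\pm m_u^\pm(R_j)\geq c$. So for $Q\in\Sp_j$, Lemma \ref{crossing} and Harnack's inequality give $u(x_Q+r_Qe)\geq c\,r_Q$. By \eqref{hopf}, translated and rescaled,
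\begin{equation}\label{spread}
u(x',t)\geq c\,t\,(r_Q/t)^{M+1}\quad\mbox{for }x'\in Q,\ t\geq r_Q.
\end{equation}
Put $\theta=1/(M+1)$ and $t_Q=c_1\mu_j^{-\theta}r_Q$. Since $u(x',R_j)\leq C\mu_jR_j$, inequality \eqref{spread} shows that $t_Q\leq R_j$ if $c_1$ is small. For small $c_1$ it also shows that $u\geq2\mu_jx_N$ on $Q\times[r_Q,t_Q]$.

If $c_1\mu_i^{-\theta}\leq2$ we are done. Otherwise $t_Q\geq2r_Q$ for all these $j$ and $Q$, and the set $S$ of Lemma \ref{lower}, with $R=R_j$, has measure at least $c\,\mu_j^{-\theta}R_j^N\delta_j$. As $\mu_{j+s}\geq c\mu_j$, we obtain
\[
\mu_j^\theta-\mu_{j+s}^\theta\geq\theta\mu_j^{\theta-1}(\mu_j-\mu_{j+s})\geq c\,\delta_j.
\]
Summing over $i\leq j\leq k$ gives $s\mu_i^\theta\geq c$.
\end{proof}

\begin{thm}\label{uniqueness}
Let $2\leq p<\infty$ and $\II(E)=\infty$. Then every $u\in\PP(E)$ is a multiple of $v$.
\end{thm}
\begin{proof}
Let $u\neq0$. By Theorem \ref{comparable}, the numbers $\lambda_-=\inf u/v$ and $\lambda_+=\sup u/v$ are positive and finite. The constants may now depend on them. We first record that
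\begin{equation}\label{reduction}
\begin{gathered}
\mbox{if }U_j/V_j\to\lambda\mbox{ locally uniformly in }\R^N\setminus H\mbox{ along a subsequence,}\\
\mbox{where $\lambda$ is a constant, then }u=\lambda v.
\end{gathered}
\end{equation}
Indeed, Lemma \ref{layer} applies for large $j$ to the pairs $(U_j,(1+\eps)\lambda V_j)$ and $(\lambda V_j,(1+\eps)U_j)$. It gives $(1+\eps)^{-2}\lambda\leq u/v\leq(1+\eps)^2\lambda$ in $K_{R_j}$.

\smallskip
\textit{Case 1: $\delta_j$ is bounded away from zero along a subsequence.} By Lemma \ref{compact} we may assume that $U_j\to U$ and $V_j\to V$ along it. By \eqref{mass}, the trace of $V$ is not zero.

Suppose that $V$ is constant. Then $A(\nabla V_j)\to0$ a.e. and, being bounded in $L^{p/(p-1)}_{loc}$, also in $L^1_{loc}$. Testing the equation of $V_j$ against $\eta^pV_j$ shows that $\nabla V_j\to0$ in $L^p_{loc}$. Now test the equation of $U_j$ against $\varphi V_j$, with $\varphi\in C_0^\infty(\R^N)$. In the limit we obtain $\int A(\nabla U)\cdot\nabla\varphi\,dx=0$. So $U$ is a bounded entire $p$-harmonic function, hence a constant, and \eqref{reduction} applies.

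Suppose that $V$ is not constant. By Theorem \ref{nocritical}, $\pd_NV>0$ in $\R^N_+$. Since $V_j\to V$ in $C^1(\mathcal K)$, the same theorem gives $\pd_NV_j\geq c_*x_N^T$ in $K_2^+$ for large $j$, with $c_*$ independent of $j$. By (P2), in each half-space $\lambda_+V-U$ is either positive or identically zero.

Assume that it is positive in both. Let $h$ be given by Lemma \ref{linear} for the pairs $(U_j,\lambda_+V_j)$. There is $g\in(0,\frac12]$ such that $\lambda_+V_j-U_j\geq g\lambda_+V_j$ in $K_2\cap\{|x_N|\geq h\}$ for large $j$. Then $u\leq(1-g/2)\lambda_+v$ in $K_{R_j}$ for arbitrarily large $j$, which contradicts the definition of $\lambda_+$.

So $U=\lambda_+V$ in one of the half-spaces. In the same way $U=\lambda_-V$ in one of them. Both identities pass to the traces on $H$. Since the trace of $V$ is not zero, $\lambda_+=\lambda_-$.

\smallskip
\textit{Case 2: $\delta_j\to0$.} Both $u$ and $v$ are balanced. Let $F_j$ and $d_j$ now denote the sums of the corresponding quantities for $u$ and for $v$. By Proposition \ref{upper}, $F_j+d_j\to0$ and
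\begin{equation}\label{total}
\sum_{j\leq k}(F_j+d_j)\leq C\sum_{j\leq k}\delta_j+O(1).
\end{equation}
Put $q_j^\pm=\alpha_u^\pm(R_j)/\alpha_v(R_j)\in[\lambda_-,\lambda_+]$. As in the proof of that proposition, $V_j\to|x_N|$ and $U_j-\ell_{q_j^+,q_j^-}\to0$ in $L^\infty_{loc}$. By \eqref{reduction} it is enough to show that $\liminf|q_j^+-q_j^-|=0$. Suppose instead that $|q_j^+-q_j^-|\geq2\beta>0$ for all large $j$.

We use Picone's identity \cite{AH}. Write $U=U_j$, $V=V_j$, $q=U/V$ and $P=U^pV^{1-p}$. Since $q$ is bounded above and below, $P$ is a Lipschitz function of $(U,V)$, and $P\Gamma$ is a valid test function. We test the equation of $U$ against $U\Gamma$, that of $V$ against $P\Gamma$, and subtract:
\begin{equation}\label{picone}
\int\Gamma B\,dx=-\int\Theta\cdot\nabla\Gamma\,dx,\qquad\Theta=UA(\nabla U)-PA(\nabla V).
\end{equation}
Here, because $p\geq2$,
\[
B=|\nabla U|^p-|q\nabla V|^p-pA(q\nabla V)\cdot(\nabla U-q\nabla V)\geq c\,V^p|\nabla q|^p.
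\]

We first bound the left hand side from below. Fix $n$ such that $\Gamma\geq c$ on $K_\sigma$, where $\sigma=2^{-n}$. For large $j$ we have $|q(x',\sigma)-q(x',-\sigma)|\geq\beta$ for all $x'\in K'_\sigma$. If $f=V(x',0)>0$, then $V(x',t)\geq\max(f,|t|)$, and H\"older's inequality gives
\[
\beta^p\leq\Big(\int_\R\max(f,|t|)^{-\frac p{p-1}}\,dt\Big)^{p-1}\int_{-\sigma}^\sigma V^p|\pd_Nq|^p\,dt=\frac Cf\int_{-\sigma}^\sigma V^p|\pd_Nq|^p\,dt.
\]
Integrating in $x'$ and using \eqref{mass},
\begin{equation}\label{left}
\int\Gamma B\,dx\geq c\,\beta^p\delta_{j-n}.
\end{equation}

We now compute the right hand side. In $K_1^+$ write $U=\mu x_N+w$ and $V=\nu x_N+\tilde w$, where $\mu=m_U^+(L)$ and $\nu=m_V(L)$. Then $\lambda_-\leq\mu/\nu\leq\lambda_+$. Up to factors bounded above and below, $w$ and $\tilde w$ are the functions $w_j$ of Lemma \ref{onescale} for $u$ and for $v$. Put
\[
W=\frac w\mu-\frac{\tilde w}\nu,\qquad Z=w+\tilde w,\qquad G=|\nabla w|+|\nabla\tilde w|.
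\]
The function $(U,V)\mapsto U^pV^{1-p}$ is homogeneous of degree one and smooth on the convex cone $\{V>0,\ \lambda_-\leq U/V\leq\lambda_+\}$. Since $w,\tilde w\geq0$, Taylor's formula gives
\[
\nu^{p-1}P=\mu^px_N+O(Z),\qquad\nu^{p-1}P=\mu^p\Big(x_N+p\frac w\mu-(p-1)\frac{\tilde w}\nu\Big)+O\Big(\frac{Z^2}{x_N}\Big).
\]
We use the second expansion in the product $PA(\nu e)$, and the first in $P\,(A(\nabla V)-A(\nu e))$. Together with \eqref{mono} and \eqref{taylor}, this gives
\[
\Theta=\mu^p\big(x_NA_0\nabla W-(p-1)We\big)+O\Big(\frac{Z^2}{x_N}\Big)e+O\Big(x_N\Phi(G)+Z\frac{\Phi(G)}G\Big).
\]
Since $\Gamma$ is even, $|\pd_N\Gamma|\leq Cx_N$. Since $Z$ is bounded, $Z^2\leq C\Phi(Z)$. Also $Z\Phi(G)/G\leq\eps\Phi(G)+C_\eps\Phi(Z)$. By parts (1) and (2) of Lemma \ref{onescale}, the two error terms therefore contribute at most $\eps F_j+C_\eps d_j^2$ to \eqref{picone}, for every $\eps>0$. As $d_j\to0$, this is $o(F_j+d_j)$.

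Integrating by parts and using \eqref{green}, the main term contributes
\[
\mu^p\int_{\R^N_+}W\,\LL_0(x_N\Gamma)\,dx=\mu^p\Big(\frac{\alpha_U^+(2)-\alpha_U^+(1)}\mu-\frac{\alpha_V(2)-\alpha_V(1)}\nu\Big).
\]
Both fractions are $O(F_j+d_j)$, by part (3) of Lemma \ref{onescale}. By \eqref{flat}, the numbers $\nu$, $\alpha_V(1)$, $\alpha_U^+(1)/\mu$ and $q_j^+/\mu$ all tend to $1$. So, up to $o(F_j+d_j)$, this contribution equals $(q_j^+)^p\log(q_{j+1}^+/q_j^+)$, and hence also $\frac1p((q_{j+1}^+)^p-(q_j^+)^p)$.

The lower half-space is treated in the same way. With \eqref{left} we obtain
\[
c\,\beta^p\delta_{j-n}\leq\frac1p\sum_\pm\big((q_{j+1}^\pm)^p-(q_j^\pm)^p\big)+o(F_j+d_j).
\]
We sum over large $j\leq k$. The first terms on the right telescope, and their sum is bounded. By \eqref{total}, and since $\sum\delta_j=\infty$, the remaining terms add up to $o(\sum_{j\leq k}\delta_j)$. This contradicts $\sum\delta_j=\infty$.
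\end{proof}

Theorems \ref{convergent}, \ref{comparable} and \ref{uniqueness} together give the nonlinear form of Benedicks' theorem.

\begin{cor}\label{main}
Let $N\geq2$, $2\leq p<\infty$, and let $E$ be a closed proper subset of $H$ of positive $p$-capacity. Then problem \eqref{problem} has a positive solution, and the following statements are equivalent:
\begin{enumerate}
\item $\II(E)=\infty$;
\item the positive solution is unique up to a constant factor;
\item every positive solution is even in $x_N$;
\item every positive solution is $o(|x|)$ as $|x|\to\infty$;
\item the quotient of any two positive solutions is bounded.
\end{enumerate}
Existence, and the equivalence of (1), (4) and (5), also hold for $1<p<2$.
\end{cor}
\begin{proof}
Existence is Proposition \ref{existence}. If (1) holds, then (4) and (5) follow from Theorem \ref{comparable}, and (2) and (3) follow from Theorem \ref{uniqueness}. If (1) fails, the solutions $u_{1,0}$ and $u_{1,1}$ of Theorem \ref{convergent} show that (2)--(5) all fail.
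\end{proof}

\begin{remark}
It follows that the convergence of $\II(E)$ does not depend on the choice of $\gamma\in(0,\gamma_0]$. When $p>N$ the criterion is purely metric. By Morrey's inequality, for small $\gamma$ a cube is sparse exactly when it does not meet $E$. Then $\operatorname{dist}(x',E)\leq C\rho(x')$, and $r_Q^N\leq C\int_Q\operatorname{dist}(x',E)\,dx'$ for every sparse cube $Q$. In view of \eqref{sum}, for $p>N$ the positive solution of \eqref{problem} is unique up to a factor if and only if
\[
\int_H\frac{\operatorname{dist}(x',E)}{(1+|x'|)^N}\,dx'=\infty.
\]
\end{remark}

\end{document}
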